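\documentclass[notitlepage,aps,12pt,tightenlines,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\TEPO}{\mathrm{TEPO}}

\begin{document}

\title{Topological Optimisation of Long-Stroke Stirring Devices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Moving rods can stretch a viscous fluid or a dough exponentially
  fast, at a rate forced by the topological entropy of their braid.
  For a row of rods in which one operation may only exchange
  neighbours, Finn and Thiffeault found that the best stretching
  factor per operation approaches the silver ratio, $1+\sqrt2$.  We
  remove the restriction to neighbours, and take as an operation a
  shearing stroke that carries each rod up to $r$ places along the
  row.  We prove that for $n$ rods and $r\le n/2$ the optimal entropy
  per operation is exactly $\arsinh[\sin(r\pi/n)\cot(\pi/n)]$, and
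  that longer strokes gain nothing.  In a long row the optimal
  stretching factor tends to the metallic mean $r+\sqrt{r^2+1}$, of
  which the silver ratio is the first case.  With unlimited strokes we
  obtain sharp bounds on the entropy of a braid in terms of its
  Garside length, and on the entropy of particles advected by
  alternating shears.  Every optimum is attained by a ring of rods
  turning back and forth.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Dough, taffy and molten glass are too viscous to be mixed by
turbulence.  They have to be drawn out and folded, usually by rods
that repeat the same motion many times.  Boyland, Aref and
Stremler~\cite{BAS} observed that the braid traced by the rods imposes
a minimum rate of stretching, whatever the material.  This rate is the
topological entropy of the braid, and a designer would like to obtain
as much of it as possible from each movement of the machine.

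The answer depends on what counts as one movement.  If it is a single
exchange of neighbouring rods, the best stretching factor is the
golden ratio~\cite{DDM,TF,Moussafir,FT}.  Finn and
Thiffeault~\cite{FT} argued that simultaneous exchanges of disjoint
pairs should count as one operation.  They sketched a proof that the
optimal topological entropy per operation (TEPO) then tends to
$\log(1+\sqrt2)$ as the number of rods grows, and conjectured which
braid is best for each finite number.  Later work has considered other
motions.  Boyland and Harrington~\cite{BH} bounded the efficiency of a
single rod travelling among fixed obstacles.  Smith and Dunn~\cite{SD}
allowed exchanges along the edges of a planar lattice, and conjectured
the optimum there from a computer search.

An operation in~\cite{FT} or~\cite{SD} moves a rod no further than an
adjacent site.  As Finn and Thiffeault point out, this overcharges for
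some very simple motions: a belt or a turntable sweeps a rod past many
others in one go.  In this paper we allow such strokes, with any
prescribed limit $r$ on their range, and solve the optimisation
problem exactly for every $r$ and every number of rods $n\ge3$.  The
answer is
\begin{equation}
  \TEPO(n,r)=\arsinh\Bigl(\sin\frac{\rho\pi}{n}\,\cot\frac{\pi}{n}\Bigr),
  \qquad \rho=\min\bigl(r,\lfloor n/2\rfloor\bigr).
  \label{eq:main}
\end{equation}
The problem of~\cite{FT} is the case $r=1$.  The substance of the
present work is $r\ge2$, where the operations no longer consist of
commuting generators.

Our upper bound follows the strategy of~\cite{FT,BH}, credited
in~\cite{FT} to Boyland: replace each operation by a nonnegative
matrix, and bound the growth of all products of these matrices.  The
matrices that arise are familiar from maps of the interval.
Misiurewicz and Nitecki~\cite{MN} showed that the largest spectral
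radius among them is asymptotic to $2n/\pi$, and the maximisers were
identified by Geller and Tolosa~\cite{GT}, King~\cite{King}, and
Geller and Zhang~\cite{GZ}.  Those results concern the powers of one
matrix, with no limit on range.  We need arbitrary products at every
range, and we control them with an explicit norm.  We must also show
that the bound is reached by a braid, although in the plane a material
line can slip off the rods and shorten.

Section~\ref{sec:strokes} defines strokes, and
Section~\ref{sec:entropy} bounds the stretching that one stroke can
produce.  Section~\ref{sec:opt} states the optimum and its
consequences.  The optimal braids are found in Section~\ref{sec:ring}
and turned into a device in Section~\ref{sec:mixers}.
Section~\ref{sec:discussion} lists what remains open.  The proof of
the main inequality is given in the appendices.

\section{Rod Motions as Strokes}
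\label{sec:strokes}

Place the rods at the points $1,\dots,n$ of the horizontal axis.  The
generator $\sigma_i$ of the braid group $B_n$ exchanges the rods at
$i$ and $i+1$ clockwise, and words are read from left to right.

Suppose that we wish to permute the rods, sending the one at $i$ to
$i+d_i$.  We move each rod vertically to the height $d_i$, let the
shear flow with horizontal velocity $y$ carry them all for unit time,
and return them vertically to the axis.  Any two rods pass each other
at most once, and always clockwise.  The result is the \emph{positive
  permutation braid} of the permutation.  Using heights $-d_i$ and the
opposite shear gives its mirror image, the \emph{negative permutation
  braid}.

More generally, we may cut the row into blocks of consecutive rods and
perform a positive or a negative permutation braid in each block.  We
call such a motion a \emph{stroke}.  Its \emph{range} is
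$\max_i|d_i|$, which is also the half-width of the channel that the
rods occupy.  A permutation of range one consists of disjoint
exchanges of neighbours, and each exchange can be given its own block
and sense.  The strokes of range one are therefore exactly the
operations of~\cite{FT}.

Write $h(\beta)$ for the topological entropy of a braid $\beta$, so
that $e^{h(\beta)}$ is its dilatation.  We define $\TEPO(n,r)$ as the
supremum of $h(\beta)/N$ over all $N\ge1$ and all products
$\beta\in B_n$ of $N$ strokes of range at most $r$.

\section{Bounding the Topological Entropy of a Braid}
\label{sec:entropy}

Let $e_j$ be the segment from $j$ to $j+1$.  For a simple closed
material curve $\gamma$, let $x_j$ be the least number of times that a
curve isotopic to $\gamma$ meets $e_j$.  As usual, one representative
of $\gamma$ realises these $n-1$ minima simultaneously.

Consider a stroke, and let $\pi(i)$ be the starting position of the
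rod that finishes at $i$.  Define an $(n-1)\times(n-1)$ matrix by
\begin{equation}
  (A_\pi)_{ij}=
  \begin{cases}
    1 & \text{if exactly one of $\pi(i)$, $\pi(i+1)$ is at most $j$},\\
    0 & \text{otherwise}.
  \end{cases}
  \label{eq:A}
\end{equation}
We claim that the intersection numbers $x'$ after the stroke satisfy
\begin{equation}
  x'\le A_\pi x
  \label{eq:step}
\end{equation}
in every component.

To see this, call an arc \emph{monotone} if it meets each vertical
line in a connected set.  During the horizontal phase of the stroke,
join the rods that will finish at $i$ and $i+1$ as follows.  If they
belong to the same block, use a straight segment.  It is carried by
the shear and ends up in the strip between $i$ and $i+1$, so it never
meets another rod.  If they belong to different blocks, run
horizontally from each to the vertical line through $i+\frac12$, and
connect the two pieces along that line.  No rod reaches that line.
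Nor does a rod touch a horizontal piece, because rods at equal heights
in a block have equal velocities, and our two rods finish at the
facing ends of their blocks.

In both cases the arc is monotone, and the vertical phases of the
stroke preserve this property.  Thus $e_i$ is, up to isotopy, the
image of a monotone arc from $\pi(i)$ to $\pi(i+1)$.  Such an arc can
be flattened onto the axis, except for semicircles around the
intermediate rods, which we take small enough to miss $\gamma$.  It
then meets $\gamma$ exactly $(A_\pi x)_i$ times, which
proves~\eqref{eq:step}.

The numbers $x_j$ detect the whole entropy.  If $h(\beta)>0$, some
power $\beta^l$ is pseudo-Anosov on a subsurface, with dilatation
$e^{lh(\beta)}$.  For two essential curves $\gamma$ and $\alpha$ in
that subsurface, the intersection number of $\beta^{lk}\gamma$ with
$\alpha$ grows like $e^{lkh(\beta)}$~\cite[Expos\'e~12]{FLP}.  Now
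$\alpha$ is homotopic to a path that runs along the $e_j$ and makes
small turns around the rods.  Its intersection number with any curve
is therefore at most a fixed multiple of $\sum_jx_j$ for that curve.
Consequently, if there is a norm in which every stroke multiplies $x$
by at most $\lambda$, then a product of $N$ strokes has
\begin{equation}
  h(\beta)\le N\log\lambda.
  \label{eq:upper}
\end{equation}

For a bound in the other direction we use a theorem of
Fried~\cite{Fried} and Kolev~\cite{Kolev}: $e^{h(\beta)}$ is at least
the spectral radius of the reduced Burau matrix of $\beta$ at $t=-1$.
After suitable changes of sign in the coordinates, $\sigma_j$ acts in
this representation by altering only the $j$th coordinate,
\begin{equation}
  z_j\mapsto z_j+(-1)^j(z_{j-1}+z_{j+1}),\qquad z_0=z_n=0.
  \label{eq:burau}
\end{equation}

\section{Optimising over Strokes}
\label{sec:opt}

Throughout, $\theta=\pi/n$ and $s_y=\sin y\theta$.  With $\rho$ as
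in~\eqref{eq:main}, put
\begin{equation}
  a=s_{\rho+1}/s_1,\qquad b=s_\rho/s_1,\qquad c=s_{\rho-1}/s_1.
\end{equation}
These numbers satisfy $b^2-ac=1$ and $a+c=2b\cos\theta$, and $a\ge c$
with equality only when $n=2\rho$.  Let $\lambda=\lambda(n,r)$ be the
larger eigenvalue of
$\bigl(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\bigr)$, with
eigenvector $(p,1)$:
\begin{equation}
  pa+b=\lambda p,\qquad pb+c=\lambda.
  \label{eq:eigen}
\end{equation}
Then $p\ge1$, with $p=1$ when $n=2\rho$.  Moreover
$\lambda-\lambda^{-1}=a+c=2\sin\rho\theta\cot\theta$, so $\log\lambda$
is the right-hand side of~\eqref{eq:main}.

\subsection{The Optimal Entropy per Operation}

Our main result is that, for all $n\ge3$ and $r\ge1$:
\begin{itemize}
\item Every product of $N$ strokes of range at most $r$ has entropy at
  most $N\log\lambda(n,r)$.
\item There is a pseudo-Anosov product of two such strokes with
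  entropy exactly $2\log\lambda(n,r)$.
\end{itemize}
Together these statements give~\eqref{eq:main}.  The second is proved
in Section~\ref{sec:ring}.

For the first, call $H\subset\{1,\dots,n-1\}$ \emph{sparse} if it
contains no two consecutive integers, and define
\begin{equation}
  \|x\|=\max_{H\text{ sparse}}\ \sum_{j=1}^{n-1}v^H_j\,|x_j|,
  \qquad
  v^H_j=\begin{cases}p\,s_j & j\in H,\\ s_j & j\notin H.\end{cases}
  \label{eq:norm}
\end{equation}
The sine discounts the gaps near the ends of the row, which few rods
can cross.  The factor $p$ rewards the gaps that the next stroke
exploits most heavily, and sparseness records that it cannot do this
to two adjacent gaps.  In Appendix~\ref{apx:proof} we prove that
\begin{equation}
  \|A_\pi x\|\le\lambda\,\|x\|
  \quad\text{for all $x\ge0$, whenever $\max_i|\pi(i)-i|\le r$.}
  \label{eq:key}
\end{equation}
By~\eqref{eq:step} and~\eqref{eq:upper}, this gives the first
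statement.  Since the bound is attained, $\lambda(n,r)$ is also the
joint spectral radius~\cite{RS} of these matrices.

\begin{table}
\caption{The optimal stretching factor per stroke, $\lambda(n,r)$,
  evaluated from Eq.~\eqref{eq:main}.}
\label{tab:values}
\begin{tabular}{c|cccccc}
  & $n=3$ & $n=4$ & $n=5$ & $n=6$ & $n=8$ & $n\to\infty$\\ \hline
  $r=1$ & 1.618 & 1.932 & 2.095 & 2.189 & 2.285 & 2.414\\
  $r=2$ & 1.618 & 2.414 & 2.956 & 3.303 & 3.686 & 4.236\\
  $r=3$ & 1.618 & 2.414 & 2.956 & 3.732 & 4.675 & 6.162\\
  $r=4$ & 1.618 & 2.414 & 2.956 & 3.732 & 5.027 & 8.123
\end{tabular}
\end{table}

\subsection{Strokes of Bounded Range}

Let $\phi_k=\frac12(k+\sqrt{k^2+4})$ denote the $k$th metallic mean.
For fixed $r$ we have
\begin{equation}
  \lim_{n\to\infty}\lambda(n,r)=r+\sqrt{r^2+1}=\phi_{2r}.
\end{equation}
The silver ratio $\phi_2$ is thus the first of a sequence of optimal
growth factors, one for each range.  With $r=1$ it is never attained
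in a finite row, where $\TEPO(n,1)=\arsinh\cos(\pi/n)$.  With $r=2$ it
is attained by four rods and exceeded by five, and six rods give
exactly $\phi_3$ (Table~\ref{tab:values}).

\subsection{Strokes of Unlimited Range}
\label{sec:unlimited}

With no limit on range the optimal factor is
$\Lambda_n=\lambda(n,\lfloor n/2\rfloor)$, that is,
\begin{equation}
  \log\Lambda_n=
  \begin{cases}
    \log\cot(\pi/2n) & \text{for $n$ even},\\
    \arsinh[\cos(\pi/2n)\cot(\pi/n)] & \text{for $n$ odd}.
  \end{cases}
\end{equation}
In both cases $\Lambda_n\sim2n/\pi$.  This has two consequences that
make no reference to a particular machine.

The first concerns an arbitrary braid.  It can be written as a power
of the half twist $\Delta$ times a product of positive permutation
braids, and the least possible number $\ell(\beta)$ of these factors
is its Garside canonical length~\cite{EM}.  The half twist reverses
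the vector $x$, which does not change~\eqref{eq:norm}.  Hence
\begin{equation}
  h(\beta)\le\ell(\beta)\log\Lambda_n\qquad\text{for all }\beta\in B_n.
  \label{eq:garside}
\end{equation}
The constant is sharp for every $n$.  Indeed, a negative permutation
braid is $\Delta^{-1}$ times a positive one, so the optimal braid of
Section~\ref{sec:ring} has $\ell\le2$, while its entropy is
$2\log\Lambda_n$.

The second concerns flows that alternate between horizontal and
vertical shears, with arbitrary profiles.  Suppose that a set of $n$
particles returns to itself after $N$ such shears, $N$ even.  Suppose
also that no two particles share a coordinate at the instants of
switching.  Then their braid has
\begin{equation}
  h(\beta)\le N\log\Lambda_n.
  \label{eq:shears}
\end{equation}
To prove this, join the particles by straight segments, in
left-to-right order during a vertical shear and in bottom-to-top order
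during a horizontal one.  Each shear carries its own system of
segments along, up to isotopy, and so leaves the intersection numbers
with a material curve unchanged.  At a switch, each new segment is
monotone with respect to the old ordering.  The flattening argument of
Section~\ref{sec:entropy} then gives~\eqref{eq:step} for some
permutation, and~\eqref{eq:key} applies.  We shall see in
Section~\ref{sec:mixers} that~\eqref{eq:shears} is also sharp.

\section{Braids on a Ring}
\label{sec:ring}

Let $O=\sigma_1\sigma_3\sigma_5\cdots$ and
$E=\sigma_2\sigma_4\sigma_6\cdots$ be the products of all the odd and
all the even generators.  Put $L_j=O$ for odd $j$ and $L_j=E$ for even
$j$.  Our optimal braid is
\begin{equation}
  \beta_{n,\rho}=\bigl(L_1L_2\cdots L_\rho\bigr)
  \bigl(L_{\rho+1}^{-1}L_{\rho+2}^{-1}\cdots L_{2\rho}^{-1}\bigr).
  \label{eq:optimal}
\end{equation}
For $\rho=1$ it is $OE^{-1}$, the mirror image of the braid
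conjectured to be optimal in~\cite{FT}.  For $\rho=2$ it is the
commutator $OEO^{-1}E^{-1}$.

To understand~\eqref{eq:optimal}, put the rods on a circle.  Place the
$k$th rod at angle $(k-\frac12)\theta$ from the leftmost point, on the
upper half for odd $k$ and on the lower half for even $k$.  The rods
are then equally spaced, and $k$ is their order from left to right.
Turning the ring clockwise through $\theta$ performs $O$, turning it
through a further $\theta$ performs $E$, and so on.  In a turn of less
than $\pi$ no two rods change order twice, and each step of $\theta$
moves a rod at most one place.  The same holds for anticlockwise turns
and for the mirror-image ring.  Each bracket in~\eqref{eq:optimal} is
therefore a single stroke of range at most $\rho$.

We now compute the entropy.  Let $m=2\cos\theta$, so that
$s_{j-1}+s_{j+1}=ms_j$.  By~\eqref{eq:burau}, both $O$ and $E$
preserve the plane of vectors with $z_j=\xi s_j$ for odd $j$ and
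$z_j=\eta s_j$ for even $j$.  They act on the row vector $(\xi,\eta)$
by
\begin{equation}
  [O]=\begin{pmatrix}1&0\\-m&1\end{pmatrix},\qquad
  [E]=\begin{pmatrix}1&m\\0&1\end{pmatrix}=R\,[O]\,R^{-1},\qquad
  R=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
  \label{eq:OE}
\end{equation}
Since $R^2=-I$, we have $[L_j]=R^{j-1}[O]R^{1-j}$, and the product
telescopes:
\begin{equation}
  [\beta_{n,\rho}]=([O]R)^\rho\,([O]^{-1}R)^\rho\,R^{-2\rho}
  =F^\rho\,(F^\rho)^{\mathsf T},\qquad
  F=\begin{pmatrix}0&-1\\1&m\end{pmatrix}.
\end{equation}
Here we used $[O]R=-F$ and $[O]^{-1}R=F^{\mathsf T}$.  The matrix $F$
has eigenvalues $e^{\pm i\theta}$, so
\begin{equation}
  F^\rho=bF-cI=\begin{pmatrix}-c&-b\\b&a\end{pmatrix}.
\end{equation}
It follows that $[\beta_{n,\rho}]$ has determinant one and trace
\begin{equation}
  a^2+2b^2+c^2=(a+c)^2+2=\lambda^2+\lambda^{-2}.
\end{equation}
The Burau estimate gives $h(\beta_{n,\rho})\ge2\log\lambda$, and the
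upper bound of Section~\ref{sec:opt} makes this an equality.

Finally, in the double cover branched at the rods, $O$ and $E$ lift to
products of Dehn twists about the odd and the even curves of a filling
chain.  The matrices~\eqref{eq:OE} are those of Thurston's
construction~\cite{Thurston} for this pair of multicurves, in which a
word with trace greater than two is pseudo-Anosov.  Hence
$\beta_{n,\rho}$ is pseudo-Anosov.

\section{Metallic Mixers}
\label{sec:mixers}

The ring suggests a device with the following cycle:
\begin{enumerate}
\item Turn the ring clockwise through $\rho\pi/n$.
\item Slide every rod vertically to its mirror image in the horizontal
  diameter.
\item Turn the ring anticlockwise through $\rho\pi/n$.
\item Slide every rod to its mirror image again.
\end{enumerate}
The rods have distinct horizontal coordinates during the slides, so
they neither collide nor change order.  The first slide moves the rods
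that were travelling to the right onto the lower half of the ring.
When the rotation is reversed they therefore keep travelling to the
right, but now pass below the others.  One cycle thus performs exactly
the braid~\eqref{eq:optimal}.  Because the stretching factor per
stroke of a large ring approaches $\phi_{2r}$, we call these devices
\emph{metallic mixers}, after the silver mixers of~\cite{FT}.

In a frame attached to the ring there is no rotation at all.  The rods
slide alternately along two families of parallel chords, which meet at
the angle $\rho\pi/n$.  A linear change of coordinates makes these
families horizontal and vertical, and the slides are then produced by
shears with suitable profiles.  Taking $\rho=\lfloor n/2\rfloor$ gives
two shears with entropy $2\log\Lambda_n$, so equality can hold
in~\eqref{eq:shears}.

\section{Discussion}
\label{sec:discussion}

We have found the exact optimal entropy per operation for a row of $n$
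rods driven by strokes of range $r$.  The single
formula~\eqref{eq:main} contains the golden ratio at $n=3$, the silver
ratio at $r=1$ and $n\to\infty$, the other even metallic means, and
the sharp constants in~\eqref{eq:garside} and~\eqref{eq:shears}.

The formula also shows when long strokes are worthwhile.  It implies
$\TEPO(n,r)\le r\,\TEPO(n,1)$, so they bring no advantage if a stroke
costs in proportion to its range.  They pay when a substantial part of
the cost lies in stopping and resetting the machine, and there is
never a reason to carry a rod more than halfway along the row.

We have not classified all the optimal braids.  Nor have we treated
operations of bounded range in which the crossings within a block may
have both senses.  That is a different problem: in
$\sigma_1\sigma_2^{-1}$ no pair of rods crosses twice, yet the
dilatation is $\Lambda_3^2$.  Finally, the entropy of the braid
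guarantees a rate of stretching but says nothing about the size of the
mixed region, which would have to be found from the equations of the
particular fluid.

\appendix

\section{Sums of Sines}
\label{apx:sines}

The identity $s_{k-t+1}+s_{k-t+3}+\dots+s_{k+t-1}=s_ks_t/s_1$ gives
\begin{equation}
  \sum_{i=k-\rho}^{k+\rho}s_i=(a+b)s_k,\qquad
  \sum_{i=k-\rho+1}^{k+\rho-1}s_i=(b+c)s_k.
  \label{eq:windows}
\end{equation}
Keeping only alternate terms, including the last, gives $as_k$ and
$bs_k$ respectively.  Terms with negative index cancel against their
opposites, so for $k\ge1$:
\begin{equation}
\begin{array}{rcl}
  (a+b)s_k&=&\text{the sum of $\min(2k,2\rho+1)$ consecutive terms ending at $s_{k+\rho}$},\\
  (b+c)s_k&=&\text{the sum of $\min(2k,2\rho-1)$ consecutive terms ending at $s_{k+\rho-1}$},\\
  as_k&=&\text{the sum of $\min(k,\rho+1)$ alternate terms ending at $s_{k+\rho}$},\\
  bs_k&=&\text{the sum of $\min(k,\rho)$ alternate terms ending at $s_{k+\rho-1}$}.
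\end{array}
\label{eq:four}
\end{equation}

We also need two packing inequalities.  Let $q\le n-1$, and let
$K\subset\{1,\dots,q\}$ have at most $t$ elements.
\begin{itemize}
\item[(P1)] If $t\le q$ and $2q-t\le n$, then
  $\sum_{i\in K}s_i\le s_q+s_{q-1}+\dots+s_{q-t+1}$.
\item[(P2)] If $K$ is sparse, $2t\le q+1$ and $2q-2t+1\le n$, then
  $\sum_{i\in K}s_i\le s_q+s_{q-2}+\dots+s_{q-2t+2}$.
\end{itemize}
Both rest on the fact that $0\le s_y\le s_{y'}$ when $0\le y\le y'$
and $y+y'\le n$.  Under the hypotheses of (P1), this shows that the
last $t$ of $s_1,\dots,s_q$ are the largest.  For (P2) we write
\begin{equation}
  2\cos(\theta/2)\,s_i=s_{i-1/2}+s_{i+1/2}.
  \label{eq:half}
\end{equation}
A sparse $K$ then contributes at most $2t$ distinct terms from
$s_{1/2},s_{3/2},\dots,s_{q+1/2}$.  The last $2t$ of these are the
largest, and they are the ones contributed by $q,q-2,\dots,q-2t+2$.

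\section{Optimal Topological Entropy: Proof}
\label{apx:proof}

We prove~\eqref{eq:key}.  Fix a permutation $\pi$ of range at most $r$
and a sparse set $H$.  Let $K_k$ be the set of rows in which column
$k$ of $A_\pi$ has a one, and put
\begin{equation}
  f_k=\frac1{s_k}\sum_{i\in K_k}s_i,\qquad
  g_k=\frac1{s_k}\sum_{i\in K_k\cap H}s_i.
\end{equation}
The vector $u=A_\pi^{\mathsf T}v^H$ has $u_k/s_k=f_k+(p-1)g_k$.  We
shall establish
\begin{align}
  f_k&\le a+b, & g_k&\le a, \label{eq:single}\\
  f_k+f_{k+1}&\le(a+b)+(b+c), & g_k+g_{k+1}&\le a+b. \label{eq:pair}
\end{align}
When $p=1$ only the bound on $f_k$ in~\eqref{eq:single} is needed.

\subsection{Reduction to two adjacent columns}

If $p=1$, that bound reads $u\le\lambda v^H$, and~\eqref{eq:key}
follows at once.  Suppose $p>1$.  By~\eqref{eq:eigen}, the
inequalities above give
\begin{equation}
  \frac{u_k}{s_k}\le\lambda p,\qquad
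  \frac{u_k}{s_k}+\frac{u_{k+1}}{s_{k+1}}\le\lambda(p+1).
\end{equation}
The numbers
$w_k=\max\{0,\,(u_k/(\lambda s_k)-1)/(p-1)\}$ therefore lie in $[0,1]$
and satisfy $w_k+w_{k+1}\le1$.  For $0<\tau<1$ the set
\[
  H_\tau=\{k\text{ odd}:w_k>\tau\}\cup\{k\text{ even}:w_k>1-\tau\}
\]
is sparse, and it contains $k$ for a set of $\tau$ of measure $w_k$.
Hence $u\le\lambda\int_0^1v^{H_\tau}\,d\tau$, and for $x\ge0$
\[
  v^H\cdot A_\pi x=u\cdot x
  \le\lambda\int_0^1v^{H_\tau}\cdot x\,d\tau\le\lambda\|x\|.
\]
Maximising over $H$ gives~\eqref{eq:key}.

It remains to prove~\eqref{eq:single} and~\eqref{eq:pair}.  Reversing
the row of rods preserves the range and replaces $k$ by $n-k$.  We may
therefore assume $2k\le n$ in~\eqref{eq:single} and $2k+1\le n$
in~\eqref{eq:pair}.

For a given $k$, call position $i$ \emph{low} if $\pi(i)\le k$, and
\emph{high} otherwise.  Row $i$ joins positions $i$ and $i+1$, and it
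belongs to $K_k$ when one is low and the other high.  There are $k$
low positions, and each touches at most two rows, which are
consecutive.  Thus
\begin{equation}
  |K_k|\le2k,\qquad |K_k\cap H|\le k.
  \label{eq:count}
\end{equation}
In passing from $k$ to $k+1$ just one position becomes low.  So $K_k$
and $K_{k+1}$ differ exactly in the one or two rows that touch the
position $\pi^{-1}(k+1)$.

\subsection{Short strokes: $2r<n$}

Here $\rho=r$.  Every position $i\le k-r$ is low and every position
$i>k+r$ is high, so $K_k\subset[k-r,k+r]$.  Combine this
with~\eqref{eq:count}, and apply (P1) and (P2) with $q=k+r$, taking
$t=\min(2k,2r+1)$ and $t=\min(k,r+1)$ respectively.  The conditions
involving $n$ become $\max(2r,2k-1)\le n$ and $\max(2r+1,2k-1)\le n$,
which hold.  By~\eqref{eq:four} we obtain~\eqref{eq:single}.

For~\eqref{eq:pair} we need two improvements, valid whenever
$2k\le n+1$:
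\begin{itemize}
\item[(i)] If $k+r\notin H$, then $g_k\le b$.
\item[(ii)] If $\pi(k+r)\ne k$, then $f_k\le b+c$.
\end{itemize}
In case (i), $K_k\cap H$ is a sparse subset of $[k-r,k+r-1]$, and we
apply (P2) with $q=k+r-1$ and $t=\min(k,r)$.  In case (ii), position
$k+r$ is high, so $K_k\subset[k-r,k+r-1]$.  If $k>r$, position $k-r$
is low, so $|K_k|$ is odd and at most $2r-1$.  If $k\le r$, there are
at most $k+r-1\le2r-1$ rows available.  Now apply (P1) with $q=k+r-1$
and $t=\min(2k,2r-1)$.  In both applications the condition involving
$n$ follows from $\max(2r-1,2k-1)\le n$, and~\eqref{eq:four}
identifies the sum.

Now let $2k+1\le n$.  Since $H$ is sparse, (i) applies to $k$ or to
$k+1$.  With~\eqref{eq:single}, this gives the bound on $g_k+g_{k+1}$.
Likewise (ii) gives the bound on $f_k+f_{k+1}$, unless
\begin{equation}
  \pi(k+r)=k\quad\text{and}\quad\pi(k+r+1)=k+1.
  \label{eq:flat}
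\end{equation}
In that event $K_{k+1}$ is obtained from $K_k$ by removing row $k+r$
and adding row $k+r+1$, if the latter exists.  As $s_n=0$ and
$s_{j+1}-s_j\le s_1$, we have in either case
\begin{equation}
  s_{k+1}f_{k+1}\le s_kf_k+s_1.
  \label{eq:flatstep}
\end{equation}
We also note that, by~\eqref{eq:windows},
\begin{equation}
  (b+c)s_{k+1}=(a+b)s_k-s_{k-r}-s_{k-r+1}.
  \label{eq:shift}
\end{equation}

If $k<r$, then $-s_{k-r}-s_{k-r+1}=s_{r-k}+s_{r-k-1}\ge s_1$.  So
\eqref{eq:single}, \eqref{eq:flatstep} and~\eqref{eq:shift} give
$f_{k+1}\le b+c$, which suffices.

If $k\ge r$, then $\pi(k-r+1)\le k+1$, and~\eqref{eq:flat} excludes
equality.  Thus all positions up to $k-r+1$ are low at level $k$,
while those from $k+r+1$ onwards are high.  It follows that
$K_k\subset[k-r+1,k+r]$ and that $|K_k|$ is odd, hence at most $2r-1$.
Applying (P1) with $q=k+r$ and $t=2r-1$, for which $2q-t=2k+1\le n$,
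we find
\[
  s_kf_k\le(b+c)s_{k+1}\le(a+b)s_k-s_1,
\]
where the second inequality comes from~\eqref{eq:shift}.  Therefore
\[
  f_k\le a+b-\frac{s_1}{s_k},\qquad f_{k+1}\le b+c+\frac{s_1}{s_{k+1}}.
\]
Since $s_k\le s_{k+1}$, adding these completes the proof
of~\eqref{eq:pair}.

\subsection{Long strokes: $2r\ge n$}

We now use no restriction on $\pi$.  For $k\le\rho=\lfloor n/2\rfloor$,
let $W_k=\{\rho-k+1,\dots,\rho+k\}$.  This set indexes $2k$ largest
values among $s_1,\dots,s_n$, and by~\eqref{eq:four} their sum is
$(a+b)s_k$.  So~\eqref{eq:count} gives $f_k\le a+b$.  If $n$ is even,
then $p=1$ and we are done.

Let $n=2\rho+1$, so that $a=b$.  By~\eqref{eq:half}
and~\eqref{eq:count}, the set $K_k\cap H$ contributes at most $2k$
distinct terms from $s_{1/2},\dots,s_{n-1/2}$.  Their sum is at most
that of $s_{\rho-k+3/2},\dots,s_{\rho+k+1/2}$, which are $2k$ largest
terms.  Hence
\[
  s_kg_k\le s_{\rho+k}+s_{\rho+k-2}+\dots+s_{\rho-k+2}=as_k.
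\]
By symmetry $g_k\le a=b$ for every $k$, which gives both bounds on
$g$.

Finally, suppose that $K_k\ne W_k$.  Then $K_k$ omits at least one row
of $W_k$, and it includes no more rows outside $W_k$ than it omits.
Each omitted row has weight at least $s_{\rho-k+1}$, and each outside
row has weight at most $s_{\rho-k}$.  Using $s_{\rho-k+1}=s_{k+\rho}$
and~\eqref{eq:windows}, we get
\[
  s_kf_k\le(a+b)s_k-s_{k+\rho}-s_{k-\rho}=(b+c)s_k.
\]
For $k<\rho$ we cannot have both $K_k=W_k$ and $K_{k+1}=W_{k+1}$,
because these windows differ in the rows $\rho-k$ and $\rho+k+1$,
which are not consecutive.  For $k=\rho$, the sets $K_\rho$ and
$K_{\rho+1}$ are distinct, so one of them is not
$W_\rho=\{1,\dots,n-1\}$.  The estimate just obtained applies to that
one, after reversing the row if necessary.  In every case one of
$f_k$, $f_{k+1}$ is at most $b+c$ and the other is at most $a+b$.
This proves~\eqref{eq:pair}, and with it~\eqref{eq:key}.

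\begin{thebibliography}{99}

\bibitem{BAS} P.~L. Boyland, H.~Aref, and M.~A. Stremler,
  \emph{Topological fluid mechanics of stirring}, J. Fluid Mech.
  \textbf{403}, 277--304 (2000).

\bibitem{DDM} D.~D'Alessandro, M.~Dahleh, and I.~Mezi\'c,
  \emph{Control of mixing in fluid flow: a maximum entropy approach},
  IEEE Trans. Automat. Control \textbf{44}, 1852--1863 (1999).

\bibitem{TF} J.-L. Thiffeault and M.~D. Finn, \emph{Topology, braids
  and mixing in fluids}, Phil. Trans. R. Soc. A \textbf{364},
  3251--3266 (2006).

\bibitem{Moussafir} J.-O. Moussafir, \emph{On computing the entropy of
  braids}, Funct. Anal. Other Math. \textbf{1}, 37--46 (2006).

\bibitem{FT} M.~D. Finn and J.-L. Thiffeault, \emph{Topological
  optimization of rod-stirring devices}, SIAM Rev. \textbf{53},
  723--743 (2011); arXiv:1004.0639.

\bibitem{BH} P.~Boyland and J.~Harrington, \emph{The entropy
  efficiency of point-push mapping classes on the punctured disk},
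  Algebr. Geom. Topol. \textbf{11}, 2265--2296 (2011).

\bibitem{SD} S.~A. Smith and S.~Dunn, \emph{Topological entropy of
  surface braids and maximally efficient mixing}, SIAM J. Appl. Dyn.
  Syst. \textbf{21}, 1209--1244 (2022).

\bibitem{MN} M.~Misiurewicz and Z.~Nitecki, \emph{Combinatorial
  patterns for maps of the interval}, Mem. Amer. Math. Soc.
  \textbf{94}, no.~456 (1991).

\bibitem{GT} W.~Geller and J.~Tolosa, \emph{Maximal entropy odd orbit
  types}, Trans. Amer. Math. Soc. \textbf{329}, 161--171 (1992).

\bibitem{King} D.~M. King, \emph{Maximal entropy of permutations of
  even order}, Ergodic Theory Dynam. Systems \textbf{17}, 1409--1417
  (1997).

\bibitem{GZ} W.~Geller and Z.~Zhang, \emph{Maximal entropy
  permutations of even size}, Proc. Amer. Math. Soc. \textbf{126},
  3709--3713 (1998).

\bibitem{FLP} A.~Fathi, F.~Laudenbach, and V.~Po\'enaru,
  \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque
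  \textbf{66--67} (1979).

\bibitem{Fried} D.~Fried, \emph{Entropy and twisted cohomology},
  Topology \textbf{25}, 455--470 (1986).

\bibitem{Kolev} B.~Kolev, \emph{Entropie topologique et
  repr\'esentation de Burau}, C. R. Acad. Sci. Paris S\'er.~I
  \textbf{309}, 835--838 (1989).

\bibitem{RS} G.-C. Rota and G.~Strang, \emph{A note on the joint
  spectral radius}, Indag. Math. \textbf{22}, 379--381 (1960).

\bibitem{EM} E.~A. Elrifai and H.~R. Morton, \emph{Algorithms for
  positive braids}, Quart. J. Math. \textbf{45}, 479--497 (1994).

\bibitem{Thurston} W.~P. Thurston, \emph{On the geometry and dynamics
  of diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. \textbf{19},
  417--431 (1988).

\end{thebibliography}

\end{document}
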